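\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz-cd}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}

\title[Trading circles for spheres]{Trading circles for spheres: an elementary approach to barbell diffeomorphisms of $S^1\times S^2\times I$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez, Gay, Hartman and Kosanovi\'c proved that loops of framed circles in $S^1\times D^3$ inject into loops of framed spheres in $S^2\times D^2$, identified the cokernel, and deduced that certain barbell diffeomorphisms span an infinite rank summand of the mapping class group of $S^1\times S^2\times I$. We prove these results using only isotopy extension, general position and the degree of a Gauss map. We also replace their pictorial computation of the Hatcher--Wagoner obstruction by a short computation in homology.
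\end{abstract}

\maketitle

\section{Introduction}

Our subject is the exterior of a Hopf link in $S^4$, formed by a circle $c$ and a 2-sphere $S$. Removing a tubular neighborhood of $S$, of $c$, or of both leaves
\[
V=S^1\times D^3,\qquad W=S^2\times D^2,\qquad X=S^1\times S^2\times I .
\]
Write $\Gamma(M)=\pi_0\Diff_\partial(M)$ for the group of isotopy classes of orientation preserving diffeomorphisms of $M$ that are the identity near $\partial M$. Restriction to $\nu c$ and to $\nu S$ gives Cerf--Palais fibrations \cite{Cerf,Palais}
\begin{align*}
\Diff_\partial(X)&\longrightarrow\Diff_\partial(V)\longrightarrow\Emb(\nu S^1,V),\\
\Diff_\partial(X)&\longrightarrow\Diff_\partial(W)\longrightarrow\Emb(\nu S^2,W)
\end{align*}
over spaces of framed embeddings, with connecting maps $\delta^c$ and $\delta^S$. Theorems \ref{A}, \ref{B} and \ref{C} below are due to Fern\'andez, Gay, Hartman and Kosanovi\'c \cite{FGHK}. The purpose of this paper is to give them simpler proofs.

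\begin{mainthm}\label{A}
There is a commutative diagram of abelian groups whose rows and columns are split short exact sequences:
\[
\begin{tikzcd}
\ker i \rar{\cong}\dar[tail] & \pi_1\Emb(\nu S^1,V)\rar\dar[tail]{\delta^c} & 0\dar\\
\pi_1\Emb(\nu S^2,W)\rar[tail]{\delta^S}\dar[two heads]{i} & \Gamma(X)\rar[two heads]{j_W}\dar[two heads]{j_V} & \Gamma(W)\dar{p_W}[swap]{\cong}\\
\pi_1\Emb_*(\nu S^2,S^4)\rar[tail]{\delta} & \Gamma(V)\rar[two heads]{p_V} & \Gamma(S^4).
\end{tikzcd}
\]
The maps in the lower right square extend by the identity, and $\Emb_*$ consists of the framed spheres that agree with $\nu S$ on a fixed hemisphere. The group $\pi_1\Emb_*(\nu S^2,S^4)$ is isomorphic to $\pi_1\Emb_\partial(\nu D^2,D^4)$ and is a subgroup of index two in $\pi_1\Emb(\nu S^2,S^4)$.
\end{mainthm}

The barbell diffeomorphisms $\phi_k$ of $X$ and the grasper families $\lambda_k^c$ and $\lambda_k^S$, for $k\geq1$, are defined in Section~\ref{sec:families}. Let $\Z^\infty$ denote the free abelian group of countable rank.

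\begin{mainthm}\label{B}
We have $\pi_1\Emb(\nu S^1,V)\cong\Z\times\Z/2\times\Z^\infty$, with generators the rotation of $c$, the rotation of its framing, and the families $\lambda_k^c$. Moreover:
\begin{itemize}
\item There is an injective homomorphism $\mathit{trade}\colon\pi_1\Emb(\nu S^1,V)\to\pi_1\Emb(\nu S^2,W)$ with cokernel $\pi_1\Emb_\partial(\nu D^2,D^4)$. Up to sign, it sends these generators to the rotation of the framing of $S$, the rotation of $S$, and the families $\lambda^S_k$.
\item The homomorphism $\delta^c\colon\pi_1\Emb(\nu S^1,V)\to\Gamma(X)$ is injective with cokernel $\Gamma(V)$. Up to sign, it sends these generators to the Dehn twist on $S^1$, the Dehn twist on $S^2$, and the diffeomorphisms $\phi_k$.
\end{itemize}
\end{mainthm}

The proof in \cite{FGHK} has three outside inputs: a light bulb theorem of Kosanovi\'c and Teichner (see \cite{KT}; the general form is cited there as forthcoming), the triviality of the fundamental group of framed arcs in $D^4$, and the computation of $\pi_1\Emb(\nu S^1,V)$ by embedding calculus or by Dax's metastable theory \cite{Dax,BG,K1,K2}. We quote none of these. From the first we need only a short observation, Lemma~\ref{lem:collar}. The second disappears because we reverse the order of the argument: we first see that each generating loop of circles can be traded for a loop of spheres, and then Theorem~\ref{A} follows formally. For the third we lift circles to periodic curves in $\R^4$. These form an \emph{affine} space, so the group of loops of embeddings, which is abelian by Lemma~\ref{lem:collar}, can be read off from the discriminant.

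\begin{mainthm}\label{C}
The classes $\phi_k\in\Gamma(X)$, $k\geq1$, are nontrivial and pairwise distinct. They are pseudo-isotopic to the identity, and the second Hatcher--Wagoner obstruction $\Theta$ detects them.
\end{mainthm}

The first sentence is contained in Theorem~\ref{B}. For the second we use the loop of spheres introduced in \cite{FGHK}. We do not need to draw its members, to determine the image of the midball under the barbell map, or to find finger and Whitney disks. The definition of $\Theta$ \cite{HW} and Singh's bound on its indeterminacy \cite{Singh} are quoted, as they are in \cite{FGHK}, and are used only here.

Several ingredients have precedents. Barbells are due to Budney and Gabai \cite{BG}, as are the symmetry of the barbell map and its effect on cocore disks. Our loops $\mu_k$ and degrees $w_k$ are versions of their classes $\theta_k$ and their invariant $W_2$, and Lemma~\ref{lem:triangular} parallels a relation in \cite[\S2]{BG}. Studying knots through the discriminant is Vassiliev's method \cite{Vas}, and Gabai \cite{Gab21} gave a geometric proof of Dax's theorem for arcs; see the survey \cite{K3}. The isomorphism $p_W$, which we reprove along the way, was known before \cite{FGHK}; see \cite{Gab20,BG}. That barbells with an unknotted cuff are pseudo-isotopic to the identity was shown in \cite{BG2}, and nontrivial values of $\Theta$ in dimension four were realized in \cite{Singh,Igusa}.

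\subsection*{Outline}
Section~\ref{sec:diagram} reduces Theorem~\ref{A} to the inclusion $\ker j_V\subset\ker j_W$. Section~\ref{sec:classes} proves this inclusion together with Theorem~\ref{B}. Section~\ref{sec:PI} proves Theorem~\ref{C}.

\section{The diagram}\label{sec:diagram}

\subsection{The setup}
View $S^4$ in $\R^2\times\R^3$, with $c=S^1\times0$ and $S=0\times S^2$. Then $S^4=\nu c\cup X\cup\nu S$, where $\nu c$ is attached to $S^1\times S^2\times\{0\}$ and $\nu S$ to $S^1\times S^2\times\{1\}$. We have $V=\nu c\cup X$ and $W=X\cup\nu S$. All embedding spaces are based at the inclusion, and complements of codimension zero submanifolds are understood to be closed.

Each of $X$, $V$, $W$, $D^4$ is a product with an interval. Any two of its mapping classes therefore have representatives with disjoint supports, so its mapping class group is abelian.

Let $K\subset M$ be a compact codimension zero submanifold, and consider embeddings of $K$ that are standard near $K\cap\partial M$. The connecting map $\delta\colon\pi_1\Emb(K,M)\to\Gamma(M\setminus K)$ extends a loop to an ambient isotopy and restricts the final diffeomorphism to $M\setminus K$.

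\begin{lem}\label{lem:collar}
If $K$ can be isotoped into every collar of $\partial M$, then $\delta$ is an isomorphism onto the kernel of $\Gamma(M\setminus K)\to\Gamma(M)$.
\end{lem}
\begin{proof}
By exactness, it suffices to show that a loop $\psi_t$ in $\Diff_\partial(M)$ restricts to a null-homotopic loop in $\Emb(K,M)$. We may assume that all $\psi_t$ are the identity on one collar. If $e_u$ is an isotopy of $K$ into that collar, then $\psi_t\circ e_u$ is a free homotopy from $\psi_t|_K$ to a constant loop.
\end{proof}

The lemma applies to $\nu c\subset V$, to $\nu S\subset W$, and to the standard $\nu D^2\subset D^4$, since their cores are parallel to the boundary. The next lemma is standard.

\begin{lem}\label{lem:ball}
For every 4-ball $B\subset S^4$ the map $\Gamma(B)\to\Gamma(S^4)$ is an isomorphism. Also $\Emb_*(\nu S^2,S^4)=\Emb_\partial(\nu D^2,D^4)$ and $\pi_1\Emb(\nu S^2,S^4)\cong\Z/2\times\pi_1\Emb_*(\nu S^2,S^4)$.
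\end{lem}
\begin{proof}
For a 4-ball $B'\subset S^4$, the orbit map $SO(5)\to\Emb^+(B',S^4)$ is a homotopy equivalence. So the total space of an $SO(5)$-equivariant fibration over $\Emb^+(B',S^4)$ is weakly equivalent to the product of $SO(5)$ and the fiber. Apply this to $\Diff^+(S^4)$ with $B'=S^4\setminus B$, where the fiber is $\Diff_\partial(B)$. Then apply it to $\Emb^+(\nu S^2,S^4)$, with $B'$ the part of $\nu S$ over the fixed hemisphere. The fiber $\Emb_*$ is the space of embeddings of the remaining $\nu D^2$ in the ball $S^4\setminus B'$, relative to the boundary.
\end{proof}

In the last situation the complement of $\nu D^2$ in $D^4$ is $V$. The two lemmas thus give isomorphisms
\begin{equation}\label{eq:kernels}
\begin{gathered}
\delta^c\colon\pi_1\Emb(\nu S^1,V)\cong\ker j_V,\qquad
\delta^S\colon\pi_1\Emb(\nu S^2,W)\cong\ker j_W,\\
\delta\colon\pi_1\Emb_*(\nu S^2,S^4)\cong\ker p_V .
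\end{gathered}
\end{equation}
In particular, these three fundamental groups are abelian.

\subsection{The proof of Theorem \ref{A}}
The following is proved in Section~\ref{sec:classes}, which depends on the present section only through \eqref{eq:kernels} until Theorem~\ref{B} is deduced.

\begin{prop}\label{prop:key}
We have $\ker j_V\subset\ker j_W$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{A}]
Let $V',W'\subset X$ be tubular neighborhoods of $S^1\times\{pt\}\times\{\frac12\}$ and $\{pt\}\times S^2\times\{\frac12\}$. Adding a collar turns $V'$ into $V$ and $W'$ into $W$. So $\Gamma(V')\to\Gamma(V)$ and $\Gamma(W')\to\Gamma(W)$ are isomorphisms, and $j_V$ and $j_W$ have sections. Since $V$ and $W$ contain 4-balls, Lemma~\ref{lem:ball} gives sections of $p_V$ and $p_W$.

We claim that $p_W$ is injective. Represent an element of its kernel by a diffeomorphism $\phi$ supported in $W'$. Now $W'$ lies in a 4-ball $B=(\text{arc})\times D^3\subset V$. As $\phi$ is trivial in $S^4$, it is trivial in $B$ by Lemma~\ref{lem:ball}, and hence in $V$. By Proposition~\ref{prop:key} it is trivial in $W$.

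It follows that $\ker j_W=\ker(p_Wj_W)=\ker(p_Vj_V)$. So we have an exact sequence
\[
0\longrightarrow\ker j_V\longrightarrow\ker j_W\xrightarrow{\ j_V\ }\ker p_V\longrightarrow0,
\]
split by the section of $j_V$. Under \eqref{eq:kernels} this is the left column of the diagram, and it defines $i$. The remaining assertions are \eqref{eq:kernels} and Lemma~\ref{lem:ball}.
\end{proof}

\section{The classes}\label{sec:classes}

\subsection{Models}
Let $Q_1,Q_2$ be small disjoint balls near the center of a large ball $E\subset\R^3$, and put $N_i=Q_i\times D^1$. The \emph{model barbell} is $\sB=(E\times D^1)\setminus(N_1\cup N_2)$. It is a regular neighborhood of two \emph{cuffs}, the spheres $S_i\subset E\times\{0\}$ surrounding $Q_i$, together with the \emph{bar}, the segment between them. The \emph{model graspers} are $\sG_i=\sB\cup N_i$.

Choose $v\colon D^1\times I\to\R^3$, zero near the boundary, so that the translates $Q_2+v(s,t)$ avoid $Q_1$ and wrap around it with degree one. For $u\in[0,1]$, translate
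\[
Q_1\times\{s\}\ \text{ by }-u\,v(s,t),\qquad Q_2\times\{s\}\ \text{ by }(1-u)\,v(s,t).
\]
The relative displacement is always $v(s,t)$, so as $t$ varies we get a loop of embeddings of $N_1\sqcup N_2$ in $E\times D^1$. Its image under $\delta$ is independent of $u$, and is the \emph{barbell map} $b\in\Gamma(\sB)$. For $u=0$ only $N_2$ moves, and for $u=1$ only $N_1$ moves. Hence:
\begin{equation}\label{eq:null}
\text{$b$ is isotopic to the identity in each $\sG_i$, by an isotopy that twirls $N_i$.}
\end{equation}
Here \emph{twirling} refers to the following choice of $v$. The core of $N_2$ pushes out a thin finger along the bar, the tip of the finger sweeps once through the meridians of a copy of $S_1$, and the finger withdraws. (Tilt that copy slightly, so that its meridians are graphs over $s$.) The motion of $N_1$ around $S_2$ is symmetric.

A \emph{barbell} in $M$ is an embedding $\cB$ of $\sB$ in the interior of $M$. Its \emph{barbell diffeomorphism} is $\cB b\cB^{-1}$, extended by the identity. Suppose that the cuff $S_i$ bounds a 3-ball whose interior misses the cuffs and the bar. Thickening this ball extends $\cB$, up to isotopy, over $\sG_i$. Then \eqref{eq:null} gives a null-isotopy of the barbell diffeomorphism.

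\subsection{Barbells and grasper families}\label{sec:families}
Let $x$ generate $\pi_1X\cong\Z$ and fix $k\geq1$. Take a small 4-ball $O\subset W$ that meets $S$ in an unknotted disk. Cut $\partial O$ along a sphere $S_1$ into 3-balls $P$ and $P'$, with $\partial O\cap\nu S$ in the interior of $P$. Let $S_2\subset X\setminus O$ be a meridian sphere of $c$. Let the bar start on $S_1$, wind $k$ times around $S$ inside $O$, leave $O$ through $P'$, and continue to $S_2$. Thickening gives the barbell $\cB_k$ in $X$, with barbell diffeomorphism $\phi_k$.

We use only the following two properties. They are the ones displayed by the two pictures of $\cB_k$ in \cite[Figure~1 and \S3.2]{FGHK}, and no choice of orientations will matter.
\begin{enumerate}
\item[(B1)] The cuff $S_1$ bounds the ball $P\subset W$, and $S_2$ bounds a normal ball to $c$ in $V$. The interiors of these balls miss the cuffs and the bar.
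\item[(B2)] The cuff $S_1$ also bounds the ball $P'\subset X$, which misses $S_2$ and whose interior meets the bar transversely in one point. The part of the bar from $S_1$ to this point, closed up in $P'$, represents $x^{\pm k}$.
\end{enumerate}

\begin{defn}
By (B1) and \eqref{eq:null}, $\phi_k$ has a null-isotopy in $V$ and a null-isotopy in $W$. Applying the first to $\nu c$ gives the \emph{grasper family} $\lambda_k^c$. Applying the second to $\nu S$ gives the \emph{grasper family} $\lambda^S_k$.
\end{defn}

By the definition of the connecting maps,
\begin{equation}\label{eq:trade1}
\delta^c(\lambda_k^c)=\phi_k=\delta^S(\lambda_k^S).
\end{equation}

Next, a based loop $g$ in $SO(2)\times SO(3)$ acts on $\nu c$, $X$ and $\nu S$. It defines the \emph{Dehn twist} $T_g(y,r)=(g_ry,r)$, for $y\in S^1\times S^2$ and $r\in I$. With the usual smoothing at $r=0,1$, the isotopy $(g_{tr}y,r)$ extends $g_t|_{\nu S}$, and the isotopy $(g_{t(1-r)}y,r)$ extends $g_t|_{\nu c}$. Therefore
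\begin{equation}\label{eq:trade2}
\delta^c(g|_{\nu c})^{-1}=T_g=\delta^S(g|_{\nu S}).
\end{equation}
The generator $\rho$ of $\pi_1SO(2)$ rotates $c$ and the framing of $S$. The generator $\tau$ of $\pi_1SO(3)$ rotates $S$ and the framing of $c$.

\subsection{Loops of circles}
Identify the interior of $V$ with $\R^4/\Z e$, where $e=(1,0,0,0)$. Let $\cA$ be the affine space of smooth maps $f\colon\R\to\R^4$ with $f(a+1)=f(a)+e$, and let $\cK\subset\cA$ be the open set of injective immersions. The space of embedded circles homotopic to $c$ is $\cK/\Z$, where $\Z$ acts by adding multiples of $e$.

Multiplying $f'$ by the quaternions $\mathbf i,\mathbf j,\mathbf k$ frames all these circles at once. So the space of positively framed circles homotopic to $c$ is weakly equivalent to $(\cK/\Z)\times\operatorname{Map}(S^1,SO(3))$. Since $\pi_2SO(3)=0$, the second factor has fundamental group $\Z/2$, generated by $\tau$. The loop $\rho$ lifts to the path $f+te$ in $\cK$. The whole fundamental group is abelian by \eqref{eq:kernels}, so we obtain
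\begin{equation}\label{eq:split}
\pi_1\Emb(\nu S^1,V)=\Z\langle\rho\rangle\times\Z/2\langle\tau\rangle\times\pi_1\cK .
\end{equation}

For $k\geq0$, let $\Sigma_k\subset\cA$ be the set of immersions that have exactly one double point $f(a)=f(a')$ up to translation, with $f'(a)$ and $f'(a')$ independent and $k<a'-a<k+1$. Near each of its points, $\Sigma_k$ is a submanifold of codimension two with complement $\cK$. A \emph{meridian} of $\Sigma_k$ is the loop $f+\varepsilon\chi n$. Here $\chi$ is a periodic bump function at $a'$, and $n$ runs around the unit circle perpendicular to $f'(a)$ and $f'(a')$.

\begin{prop}\label{prop:meridians}
Up to sign, all meridians of $\Sigma_k$ define the same class $\mu_k\in\pi_1\cK$. We have $\mu_0=0$, and $\mu_1,\mu_2,\dots$ is a basis of the free abelian group $\pi_1\cK$.
\end{prop}
\begin{proof}
\emph{Meridians generate.} In $\cA$, having a double point is a condition of codimension two. A vanishing derivative, a second double point, or dependent tangents at a double point each have codimension at least three. Also $a'-a$ is never an integer at a double point. By transversality, $\cK$ is connected, and every loop in $\cK$ bounds a disk in $\cA$ that leaves $\cK$ only at finitely many transverse intersections with the sets $\Sigma_k$. So the loop is a sum of meridians.

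\emph{Each $\Sigma_k$ is connected.} Take two of its points. After a periodic reparametrization, their double points occur at the same pair $(a,a')$. After a translation and an ambient isotopy of $\R^4/\Z e$, they agree near $a$ and $a'$, since the space of 2-frames in $\R^4$ is connected. Join them by a straight line in $\cA$, and perturb this path away from $a$ and $a'$. A generic path has no further singularities, so it lies in $\Sigma_k$. As $\pi_1\cK$ is abelian, $\mu_k$ is well defined up to sign.

\emph{The class $\mu_0$ vanishes.} Take $f\in\Sigma_0$ to be a curve in $\R^2\times0$ with one small curl. Its meridian is the orbit of a point of $\cK$ under the rotations of $0\times\R^2$. That point can be joined in $\cK$ to the straight line, which these rotations fix. So the orbit is null-homotopic.

\emph{The others are independent.} For $j\geq1$ consider the annulus $A_j=\{(a,a'):j\leq a'-a\leq j+1\}/\Z$. A loop $f_t$ in $\cK$ has a Gauss map
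\[
S^1\times A_j\longrightarrow S^3,\qquad (t,a,a')\longmapsto\frac{f_t(a')-f_t(a)}{|f_t(a')-f_t(a)|}.
\]
By periodicity it sends the boundary to $e$, so its degree defines a homomorphism $w_j\colon\pi_1\cK\to\Z$. If the loop bounds a generic disk $(f_z)_{z\in D^2}$ in $\cA$, this degree is the signed number of zeros of $f_z(a')-f_z(a)$ on $D^2\times A_j$. For a small disk transverse to $\Sigma_k$ there is one nondegenerate zero if $j=k$, and none otherwise. So $w_k(\mu_k)=\pm1$ and $w_j(\mu_k)=0$ for $j\neq k$.
\end{proof}

The family $\lambda_k^c$ keeps a framed arc of $c$ fixed, so it lies in the factor $\pi_1\cK$ of \eqref{eq:split}.

\begin{lem}\label{lem:triangular}
For $k\geq1$ we have $\lambda_k^c=\pm\mu_k\pm\mu_{k-1}$.
\end{lem}
\begin{proof}
The loop is conjugate to its middle part, in which the tip of the finger sweeps over $S_1$. This sweep bounds the disk in $\cA$ in which the tip runs through a 2-parameter family of arcs, joining the poles of $S_1$ and foliating $P'$. By (B2), the rest of the curve meets $P'$ in two transverse points, one on the outgoing and one on the returning strand of the finger. So the disk leaves $\cK$ at exactly two points, transversely.

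At one of them the double point loop runs from $P'$ out to the tip, and at the other it runs from the tip back to $P'$. By (B2) the two loops represent $x^k$ and $x^{-k}$, in some order. Thus the two singular curves satisfy $f(a')=f(a)\pm ke=f(a\pm k)$ with $0<a'-a<1$, once with each sign. For the sign $+$ the parameters $a'$ and $a+k$ differ by a number in $(k-1,k)$, so $f\in\Sigma_{k-1}$. For the sign $-$ the difference lies in $(k,k+1)$, so $f\in\Sigma_k$.
\end{proof}

\subsection{Completing the proofs of Theorems \ref{A} and \ref{B}}
Since $\mu_0=0$, Lemma~\ref{lem:triangular} is a triangular change of basis. So the $\lambda_k^c$ form a basis of $\pi_1\cK$, and \eqref{eq:split} gives the first sentence of Theorem~\ref{B}. By \eqref{eq:kernels}, \eqref{eq:trade1} and \eqref{eq:trade2}, the group $\ker j_V$ is generated by $T_\rho$, $T_\tau$ and the $\phi_k$, and each of these lies in the image of $\delta^S$, which is $\ker j_W$. This proves Proposition~\ref{prop:key}, and with it Theorem~\ref{A}.

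Now put $\mathit{trade}=(\delta^S)^{-1}\circ\delta^c$. The two injections of Theorem~\ref{B} and their cokernels are the left and middle columns of Theorem~\ref{A}. The images of the generators are given by \eqref{eq:trade1} and \eqref{eq:trade2}. \qed

\section{Pseudo-isotopy obstructions}\label{sec:PI}

\subsection{The second obstruction}
We have $\pi_2X=H_2X\cong\Z$, generated by $S_2$, with trivial action of $\pi_1X$, and the first Postnikov invariant of $X$ vanishes. So $\Theta$ is a homomorphism, defined on the kernel of the first obstruction, with values in $(\Z/2\times\Z)[x^{\pm1}]$ modulo constant terms. Let $\theta$ be its projection to $\Z[x^{\pm1}]/\Z\cdot1$. We recall its definition in the case we need, from \cite[Chapter VII]{HW}; see \cite{Singh} for dimension four.

Decompose $X\times I$ using a cancelling pair of a 2-handle and a 3-handle. The middle level $Y\cong X\#S^2\times S^2$ contains the belt sphere $G$ and the attaching sphere $R$, which meet once. Let $\psi_t$ be an isotopy of $Y$ rel boundary, starting at the identity, with $\psi_1$ the identity near $R$. Define a pseudo-isotopy $F$ to be $(y,t)\mapsto(\psi_t(y),t)$ on a collar of $Y$, the identity below this collar, and $\psi_1\times\mathrm{id}$ above it, extended by the identity over the 3-handle. The top of $F$ is the diffeomorphism induced by $\psi_1$ after surgery on $R$. Since $F$ preserves the Morse function and changes its gradient only in the collar, it has a Cerf family with a single eye. Along this eye the attaching sphere moves through $R_t=\psi_t^{-1}(R)$.

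Suppose that the traces $\widehat R=\bigcup_tR_t\times\{t\}$ and $\widehat G=G\times I$ are transverse in $Y\times I$. They meet in an arc and some circles $C$, oriented as transverse intersections. Let $\sigma_C\in\pi_1X$ be the loop that goes from the arc to $C$ in $\widehat R$ and returns in $\widehat G$. Let $\alpha_C\in\pi_2X$ be the sphere formed by null-homotopies of $C$ in $\widehat R$ and in $\widehat G$. Both are read through the map $Y\times I\to Y\subset X\times I$. Then
\begin{equation}\label{eq:theta}
\theta(F)=\sum_C\alpha_C\,\sigma_C ,
\end{equation}
up to conventions that change the overall sign or exchange $x$ with $x^{-1}$.

Singh \cite{Singh} proved that if the top of a pseudo-isotopy is isotopic to the identity, then its invariant $\theta$ lies in the span of the elements $x^j-x^{-j}$. So the image of $\theta(F)$ in $\Z[x^{\pm1}]/\langle1,\,x^j-x^{-j}\rangle$ depends only on the mapping class of the top. The elements $x,x^2,\dots$ form a basis of this quotient. Theorem~\ref{C} therefore follows from the next statement.

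\begin{prop}\label{prop:theta}
For each $k\geq1$ there is a pseudo-isotopy $F_k$ whose top is isotopic to $\phi_k$, with $\theta(F_k)=\pm x^{\pm k}$.
\end{prop}

\subsection{From the barbell to a loop of spheres}
Let $\sD=\ell\times D^1\subset\sB$, where $\ell$ is a segment from $Q_1$ to $\partial E$ pointing away from $Q_2$. This is a normal disk to $S_1$. Enlarge $\cB_k(\sD)$ slightly to a disk $D\subset X$ with boundary $\gamma$. Surgery on $\gamma$, framed by $D$, replaces $\nu\gamma$ with $D^2\times S^2$. The result is a middle level $Y$ as above, with
\[
R=\{0\}\times S^2,\qquad G=D\cup(D^2\times\{n\}),
\]
and surgery on $R$ recovers $X$.

Take a parallel copy $\gamma'$ of $\gamma$, corresponding to a point $n'\neq n$ of $S^2$. It is a meridian of $S_1$, so it crosses $P'$ once. In $Y$ it bounds the disk $D^2\times\{n'\}$, which misses $G$ and the cuffs and meets $R$ transversely once. Move the bar near $P'$ so that it crosses $P'$ along an arc of $\gamma'$. Then slide this arc over the disk to the complementary arc of $\gamma'$. Read backwards, this is an isotopy $\cB^t$ of barbells in $Y$ with fixed cuffs and $\cB^1=\cB_k$, such that:
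\begin{enumerate}
\item[(a)] $G$ meets each barbell $\cB^t$ exactly in $\cB^t(\sD)$;
\item[(b)] the bar crosses $R$ exactly once, transversely;
\item[(c)] $\cB^0$ lies in $X\setminus\nu\gamma$, and its bar misses the interior of $P'$.
\end{enumerate}
Let $\phi^t$ be the barbell diffeomorphism of $\cB^t$. Both $\phi^0$ and $\phi^1$ are the identity near $R$, so $\psi_t=(\phi^0)^{-1}\phi^t$ defines a pseudo-isotopy $F_k$, with $R_t=(\phi^t)^{-1}(R)$. By (c) and \eqref{eq:null}, $\phi^0$ is isotopic to the identity in $X$. So the top of $F_k$ is isotopic to $\phi_k$.

\subsection{Completing the proof of Theorem \ref{C}}
It remains to compute $\theta(F_k)$. Outside the moving barbell, $\widehat R$ and $\widehat G$ meet only in the arc $(R\cap G)\times I$. We study the rest in $\sB\times I$, through the embedding $(p,t)\mapsto(\cB^t(p),t)$.

By (a), $\widehat G$ pulls back to $\sD\times I$. By (b), we can choose coordinates $y_1,\dots,y_4$ near the crossing in which $R=\{y_1=y_2=0\}$ and the thickened bar is a tube about the $y_1$-axis, translated in the $y_2$-direction. So $R\times I$ pulls back to the graph of a function on a 3-ball $\Delta\subset\sB$, a cross-section of the thickened bar. Hence $\widehat R$ pulls back to a graph over $b^{-1}(\Delta)$. Perturb $b$ so that $b(\sD)$ is transverse to $\Delta$. Then the circles $C$ project to the components of $\sD\cap b^{-1}(\Delta)$.

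\emph{The group elements.} Since $\sB$ is simply connected, every $\sigma_C$ is represented by the loop that goes along $R$ to the crossing point, follows the bar to $S_1$, and returns along $G$. The slide takes place in a neighborhood of $P'\cup D$ summed with $S^2\times S^2$, which is simply connected. So by (B2) all $\sigma_C$ equal the same element $x^{\pm k}$.

\emph{The spheres.} We now need only the sum $\sum_C\alpha_C\in H_2X$. As $R$ and $G$ are null-homologous in $X\times I$, we may compute it from any 2-chains in $\widehat R$ and $\widehat G$ that are bounded by $\sum_CC$. Let $\sB_2$ be the side of $\Delta$ containing $S_2$, and put $U=b(\sD)\cap\sB_2$. Up to a common sign, the oriented circles project to $b^{-1}(\partial U)$. They bound $b^{-1}(U)$ in $\sD$, and they bound a chain in $b^{-1}(\Delta)$. So $\pm\sum_C\alpha_C$ is the image in $H_2X$ of $b_*^{-1}[U]$, where
\[
[U]\in H_2(\sB_2,\Delta)=H_2(\sB_2)=\Z\langle S_2\rangle .
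\]

The part of $\sG_1$ on the other side of $\Delta$ is contractible and contains $\sD$. Collapsing it identifies $[U]$ with the class of the cycle $b(\sD)-\sD$ in $H_2(\sG_1)=\Z\langle S_2\rangle$. During the null-isotopy \eqref{eq:null} in $\sG_1$, the only part of $\partial\sD$ that moves is its side on $N_1$, and this side sweeps once around $N_2$. Therefore $[U]=\pm[S_2]$. Finally, $b$ fixes $[S_2]$, since $S_2$ is parallel to the boundary of $\sB$.

Thus $\sum_C\alpha_C=\pm1$, and \eqref{eq:theta} gives $\theta(F_k)=\pm x^{\pm k}$. This proves Proposition~\ref{prop:theta} and Theorem~\ref{C}. \qed

\begin{thebibliography}{FGHK}

\bibitem[BG1]{BG} R.~Budney and D.~Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[BG2]{BG2} R.~Budney and D.~Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, Int. Math. Res. Not. IMRN (2025).

\bibitem[Ce]{Cerf} J.~Cerf, \emph{Topologie de certains espaces de plongements}, Bull. Soc. Math. France \textbf{89} (1961), 227--380.

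\bibitem[Da]{Dax} J.-P.~Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 303--377.

\bibitem[FGHK]{FGHK} E.~Fern\'andez, D.~T.~Gay, D.~Hartman and D.~Kosanovi\'c, \emph{Grasper families of spheres in $S^2\times D^2$ and barbell diffeomorphisms of $S^1\times S^2\times I$}, arXiv:2412.07467.

\bibitem[Ga1]{Gab20} D.~Gabai, \emph{The 4-dimensional light bulb theorem}, J. Amer. Math. Soc. \textbf{33} (2020), 609--652.

\bibitem[Ga2]{Gab21} D.~Gabai, \emph{Self-referential discs and the light bulb lemma}, Comment. Math. Helv. \textbf{96} (2021), 483--513.

\bibitem[HW]{HW} A.~Hatcher and J.~Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6} (1973).

\bibitem[Ig]{Igusa} K.~Igusa, \emph{Second obstruction to pseudoisotopy I}, arXiv:2110.09659.

\bibitem[K1]{K1} D.~Kosanovi\'c, \emph{On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant}, arXiv:2111.03041.

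\bibitem[K2]{K2} D.~Kosanovi\'c, \emph{On fundamental groups of spaces of framed embeddings of a circle in a 4-manifold}, arXiv:2407.06923.

\bibitem[K3]{K3} D.~Kosanovi\'c, \emph{Dancing circles}, arXiv:2610.33867.

\bibitem[KT]{KT} D.~Kosanovi\'c and P.~Teichner, \emph{A new approach to light bulb tricks: disks in 4-manifolds}, Duke Math. J. \textbf{173} (2024); arXiv:2209.12015.

\bibitem[Pa]{Palais} R.~S.~Palais, \emph{Local triviality of the restriction map for embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem[Si]{Singh} O.~Singh, \emph{Pseudo-isotopies and diffeomorphisms of 4-manifolds}, J. Topol. \textbf{18} (2025); arXiv:2111.15658.

\bibitem[Va]{Vas} V.~A.~Vassiliev, \emph{Cohomology of knot spaces}, in: Theory of singularities and its applications, Adv. Soviet Math. \textbf{1}, Amer. Math. Soc., 1990, 23--69.

\end{thebibliography}

\end{document}
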